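\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CA}{$C^*$-algebra}

\title{Equivariant AF-embedding of AH-algebras and of their crossed products by amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

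\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a unital AH-algebra, or any unital separable nuclear \CA\ satisfying the UCT, and let $\G$ be an arbitrary countable group acting on $C$. We prove that $C$ embeds equivariantly into a unital simple AF-algebra with a $\G$-action if and only if $C$ has a tracial state $\tau$ with $\inf_{\gm\in\G}\tau(\gm(c))>0$ for every non-zero $c\ge0$. The AF-algebra can be chosen with a unique tracial state exactly when $C$ has a faithful invariant tracial state.

Let $G$ be an amenable normal subgroup of $\G$. The same conditions give $\G$-equivariant embeddings of $C\rtimes G$. These results also hold for uncountable groups, with targets which are locally AF.
\end{abstract}

\section{Introduction}

AF-embeddings of crossed products go back to the work of Pimsner and Voiculescu on the irrational rotation algebras (\cite{PV}). Pimsner (\cite{P1}) decided when $C(X)\rtimes\Z$ is AF-embeddable. Brown (\cite{Bn}) and Matui (\cite{Ma}) treated automorphisms of AF-algebras and of simple $A\T$-algebras of real rank zero. For an action of a finitely generated abelian group $G$ on a unital AH-algebra $C$, Lin (\cite{L2}) proved that a faithful invariant tracial state is necessary and sufficient for $C\rtimes G$ to be a subalgebra of a unital simple AF-algebra.

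The closest later result is due to Schafhauser (\cite{S1}; see \cite{S2} for a recent survey). Building on \cite{TWW}, he embedded every separable exact \CA\ which satisfies the UCT and has a faithful amenable trace into a unital simple AF-algebra. This covers $C(X)\rtimes G$ for every countable amenable group $G$ preserving a probability measure of full support.

An embedding of $C\rtimes G$ into $B$ provides an embedding of $C$ together with an extension of the action to $B$. For a non-amenable group the reduced crossed product is never AF-embeddable, but one can still ask for the action to extend. For an amenable group one can ask, further, that the symmetries of $C\rtimes G$ extend to $B$. The embeddings of \cite{L2} and \cite{S1} come from intertwining arguments, which control a map only up to approximate or asymptotic unitary equivalence. They therefore do not answer these questions. For the same reason they cannot simply be pieced together over the countable subgroups of an uncountable group.

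We answer both questions for all discrete groups. Let $C$ be a unital separable nuclear \CA\ satisfying the UCT, for instance a unital AH-algebra. Let a discrete group $\G$ act on $C$ and let $G$ be an amenable normal subgroup, so that $\G$ acts on $C\rtimes G$ by conjugation. Call a \CA\ \emph{locally AF} if each separable subset lies in a separable AF-subalgebra. Our main theorem (\ref{MT}) says the following.
\begin{enumerate}
\item[(1)] $C\rtimes G$ embeds $\G$-equivariantly into a unital simple locally AF algebra $B$ if and only if $C$ has a tracial state $\tau$ with $\inf_{\gm\in\G}\tau(\gm(c))>0$ for all non-zero $c\in C_+$.
\item[(2)] $B$ can be chosen with a unique tracial state if and only if $C$ has a faithful $\G$-invariant tracial state.
\item[(3)] If $\G$ is countable, $B$ can be taken to be a separable AF-algebra on which the action of $G$ is implemented by the canonical unitaries of $C\rtimes G$.
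\end{enumerate}
With $G=\G$ this extends Lin's theorem to amenable groups of any cardinality (\ref{Cam}). With $G=\{1\}$ it is an AF-embedding theorem for actions of arbitrary groups, exact or not. For countable $\G$ it places $C\rtimes_r\G$ inside a twisted crossed product of a simple AF-algebra by $\G/G$ (\ref{Ctw}). The conditions in (1) and (2) are equivalent for amenable $\G$. They differ for free groups, which can act on a unital simple AF-algebra with no invariant tracial state (\cite{GKV}).

What is new here is the equivariance and the absence of a countability assumption. For countable $G$, and with equivariance dropped, the embedding follows from \cite{S1} once the UCT has been arranged as in \ref{Lcross}. We do not treat the exact non-nuclear algebras covered by \cite{S1}.

The proof does not classify embeddings. We enlarge $C$ by explicit equivariant constructions until the classification of simple \CA s shows that we have reached an AF-algebra. The basic tool is Pimsner's Toeplitz algebra (\cite{P2}). Kumjian (\cite{Ku}) used it to embed a given algebra into a purely infinite simple one, and equivariant versions appear in \cite{Me} and \cite{OS}. Suzuki (\cite{Su}) obtained actions on non-unital stably finite simple algebras from flows on Pimsner algebras. We need Toeplitz algebras which are themselves simple and carry prescribed tracial states. Their correspondences are built inside a finite von Neumann algebra by excision of pure states and comparison, a combination taken from the work of Matui and Sato (\cite{MS}). We then remove $K_1$ by adjoining lifts of projections from a corona algebra. This rests on the fact that an algebra with bounded traces can have a purely infinite corona, which is known from Lin's theory of continuous scales (\cite{L1}). In both steps a Clifford algebra supplies projections whose translates are uniformly almost orthogonal. This is why no hypothesis on $\G$ is needed.

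Section 2 fixes notation and records the known results that we use. Section 3 studies simplicity and tracial states of certain Toeplitz algebras. In Section 4 we embed $C$ equivariantly into a simple \CA. In Section 5 we embed simple \CA s equivariantly into simple locally AF algebras. Section 6 deals with crossed products and contains the main theorem.

\section{Preliminaries}

\begin{NN}\label{conv}
Tensor products are minimal and ideals are closed. For a unital \CA\ $A$, let $T(A)$ be the space of tracial states and let $\rho_A:K_0(A)\to \mathrm{Aff}(T(A))$ be the pairing. We write $\sg(y)=\rho_A(y)(\sg)$. For a positive matrix $a$ over $A$, put $d_\sg(a)=\lim_n(\sg\otimes \mathrm{Tr})(a^{1/n})$. The relation $a\precsim b$ means that $a$ is a norm limit of elements $v^*bv$.

Call $W$ \emph{matricial} if it is the closure of a directed union of full matrix algebras with a common unit. Such a $W$ has a unique tracial state $\tr$, which determines comparison of projections. The ideals of $A\otimes W$ are the $J\otimes W$ with $J$ an ideal of $A$, and its tracial states are the $\sg\otimes\tr$. We identify $T(A\otimes W)$ with $T(A)$.

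Let $\U$ be the universal UHF-algebra. We fix mutually orthogonal projections $r_1,r_2,\dots\in\U$ with $\tr(r_j)=2^{-j}$. Groups always act trivially on $\U$.
\end{NN}

\begin{NN}
Throughout, $\G$ is a discrete group and $\kappa=\max\{|\G|,\aleph_0\}$. A \emph{$\G$-algebra} is a unital \CA\ with an action of $\G$ and with a dense subset of cardinality at most $\kappa$. Inclusions of $\G$-algebras are unital and equivariant. Simplicity always refers to the underlying \CA.

Let $G$ be a normal subgroup of $\G$. A $\G$-algebra $A$ is \emph{$G$-inner} if it comes with a unitary representation $g\mapsto u_g$ of $G$ in $A$ such that
\[
g(a)=u_gau_g^*,\qquad \gm(u_g)=u_{\gm g\gm^{-1}}\qquad(a\in A,\ g\in G,\ \gm\in\G).
\]
This is no condition if $G=\{1\}$. If $G$ is amenable and $A$ is any $\G$-algebra, then $A\rtimes G$ is $G$-inner for the action $\gm(au_g)=\gm(a)u_{\gm g\gm^{-1}}$. The canonical conditional expectation of a crossed product is denoted by $\E$.
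\end{NN}

\begin{NN}\label{sep}
Let $\cN$ be the class of separable nuclear \CA s satisfying the UCT. It contains the separable type I algebras, and it is closed under sequential inductive limits, tensor products, extensions, stable isomorphism and crossed products by $\Z$ (\cite{RS}). In particular it contains the AH-algebras.

A \CA\ has a property \emph{separably} if each separable subset lies in a separable subalgebra with that property. We refer to II.8.5 of \cite{Bl} and Section 1.2 of \cite{S1} for the following facts. Simple algebras are separably simple. If countably many properties hold separably, and each passes to closures of increasing sequential unions, then their conjunction holds separably. The class $\cN_s$ of algebras which are separably in $\cN$ consists of nuclear algebras. It is closed under tensor products, closures of increasing unions and extensions, and it contains the hereditary subalgebras of its simple members.

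Thus ``locally AF'' means separably AF. A separable locally AF algebra is AF. One of density at most $\aleph_1$ is the closure of a directed union of finite dimensional subalgebras (Theorem 1.5 of \cite{FK}).
\end{NN}

\begin{NN}\label{simplex}
Let $C$ be unital and separable with $T(C)\ne\emptyset$. Then $T(C)$ is a metrizable Choquet simplex. We use three standard facts.

(a) The closed convex hull of a compact set of extreme points is a face. This follows from the uniqueness of boundary measures.

(b) A non-empty closed face $F$ is the zero set of a continuous affine function $\theta:T(C)\to[0,1]$. Indeed, take a compatible metric bounded by $1$ which comes from a norm. Edwards' separation theorem (II.3.10 of \cite{Al}) places a continuous affine function between the convex function $\mathrm{dist}(\cdot,F)$ and the lower semicontinuous concave function $1-1_F$.

(c) Each $f\in\mathrm{Aff}(T(C))$ with $\|f\|<1$ has the form $\sg\mapsto\sg(x)$ with $x=x^*\in C$ and $\|x\|<1$ (Section 2 of \cite{CP}).
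\end{NN}

\begin{NN}\label{toep}
A \emph{correspondence} over a unital \CA\ $P$ is a right Hilbert $P$-module $E$ with a unital left action of $P$ by adjointable operators. Its Toeplitz algebra $\cT(E)$ is the universal \CA\ generated by $P$ and elements $T_\xi$, linear in $\xi\in E$, subject to
\[
T_\xi^*T_\eta=\langle\xi,\eta\rangle,\qquad aT_\xi b=T_{a\xi b}\qquad(a,b\in P).
\]
It is the closed span of the elements $tat'^*$, where $a\in P$ and $t,t'$ are (possibly empty) products of the $T_\xi$. We need the following two results.

(T1) (Theorem 3.1 of \cite{FR}.) Suppose that $E=\bigoplus_jE_j$ as a correspondence. Let $\pi$ be a representation of $\cT(E)$ on $H$, and let $H_j$ be the closed span of $\pi(T_\xi)H$ for $\xi\in E_j$. If $P$ acts faithfully on $(\sum_{j\in J}H_j)^\perp$ for every finite set $J$ of indices, then $\pi$ is faithful.

(T2) (Theorem 4.4 of \cite{P2} and Theorem 4.6.25 of \cite{BO}.) Suppose that $P\in\cN$, that $E$ is separable and full, and that the left action is injective. Then $\cT(E)$ is nuclear and $KK$-equivalent to $P$. Hence $\cT(E)\in\cN$.

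It follows that $\cT(E)\in\cN_s$ whenever $P\in\cN_s$, $E$ is full and the left action is injective. To see this, enlarge in turn a separable subalgebra of $P$ and a separable subspace of $E$. This puts any separable subset of $\cT(E)$ in the algebra generated by some unital $P_0\in\cN$ and the $T_\xi$ with $\xi\in E_0$, where $E_0\subset E$ is a separable full correspondence over $P_0$ with injective left action. In the Fock representation of $\cT(E)$, the algebra $P_0$ acts faithfully on the part of degree zero. By (T1) with one summand, the algebra in question is $\cT(E_0)$.

If $P$ is a $\G$-algebra, a \emph{$\G$-correspondence} is a correspondence of density at most $\kappa$ with a linear action of $\G$ satisfying $\gm(a\xi b)=\gm(a)\gm(\xi)\gm(b)$ and $\langle\gm\xi,\gm\eta\rangle=\gm(\langle\xi,\eta\rangle)$. Then $\cT(E)$ is a $\G$-algebra, with $\gm(T_\xi)=T_{\gm\xi}$.
\end{NN}

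\begin{df}\label{DD}
Let $\G$ act on $\Omega=\G\times\kappa$ by left translation in the first variable. Let $D_0$ be the \CA\ generated by pairwise anticommuting self-adjoint unitaries $v_{\om,i}$, where $\om\in\Omega$ and $i=1,2$. Any $2m$ of them generate $M_{2^m}$, so $D_0$ is matricial. The group $\G$ acts by permuting the generators. Put $D_\G=D_0^{\otimes\N}$.

The projections $e_\om=(1+v_{\om,1})/2$ satisfy $e_\om e_{\om'}e_\om=e_\om/2$ for $\om\ne\om'$. Hence $\|e_\om e_{\om'}\|=2^{-1/2}$. Define $f_{n,\om}=e_\om^{\otimes 2n}\otimes r_n\in D_\G\otimes\U$. These projections satisfy
\begin{equation}\label{mark}
0\ne f_{n,\om}\le r_n,\qquad \gm(f_{n,\om})=f_{n,\gm\om},\qquad
\|f_{n,\om}f_{n,\om'}\|=2^{-n}\quad(\om\ne\om').
\end{equation}
\end{df}

The next statement combines Theorem 4.5 of \cite{Ro}, Proposition 6.2 of \cite{ERS} and Haagerup's theorem on quasitraces (\cite{Ha}).

\begin{thm}\label{comp}
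Let $P\cong P\otimes\U$ be unital and nuclear, and let $a,b$ be positive matrices over $P$ with $b$ full. If $d_\sg(a)<d_\sg(b)$ for all $\sg\in T(P)$, then $a\precsim b$.
\end{thm}

\begin{thm}\label{class}
Let $A\in\cN$ be unital and simple with $T(A)\ne\emptyset$. If $K_1(A)=0$ and $\rho_A$ has dense range, then $A\otimes\U$ is AF.
\end{thm}

\begin{proof}
By Theorems 6.7 and 7.2 of \cite{Ro}, $A\otimes\U$ has stable rank one and real rank zero. Its $K_0$-group is therefore a simple dimension group with state space $T(A)$. By \cite{EHS}, $A\otimes\U$ has the Elliott invariant of an infinite dimensional unital simple AF-algebra. Unital simple $\mathcal Z$-stable algebras in $\cN$ are classified by this invariant (Corollary D of \cite{CETWW}, which rests on \cite{GLN}, \cite{EGLN} and \cite{TWW}).
\end{proof}

\begin{thm}[\cite{HK} and Corollary 9.4 of \cite{MN}]\label{MN}
Let a countable amenable group $H$ act on a separable nuclear \CA\ $A$. If $A\rtimes H_0\in\cN$ for every finite subgroup $H_0$ of $H$, then $A\rtimes H\in\cN$.
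\end{thm}

\section{Toeplitz algebras with tracial states}

\begin{df}
Let $\V=\U^{\otimes\N}$, let $\psi:\V\to\V$ be the shift $\psi(x)=1\otimes x$, and regard the $r_j$ as elements of the first tensor factor. Then $Y_j=r_j\V$ is a correspondence over $\V$, with $\langle y,y'\rangle=y^*y'$ and with left action given by $\psi$. Put $Y=\bigoplus_jY_j\subset\V$. For a correspondence $E$ over $P$, the exterior tensor product $E\otimes Y$ is a correspondence over $P\otimes\V$. Define
\[
S(E)=\cT(E\otimes Y).
\]
We say that $E$ has \emph{property {\rm (F)}} if, for every non-zero ideal $J$ of $P$, the elements $\langle\xi,a\eta\rangle$ with $a\in J$ and $\xi,\eta\in E$ generate $P$ as an ideal.
\end{df}

\begin{lem}\label{Lsimple}
Let $P\in\cN_s$ be a $\G$-algebra and let $E$ be a $\G$-correspondence over $P$ with property {\rm (F)}. Then $S(E)$ is a simple $\G$-algebra in $\cN_s$ which contains $P$.
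\end{lem}

\begin{proof}
For $a\in P$ and $\xi,\eta\in E$ we have
\begin{equation}\label{ip}
T_{\xi\otimes r_j}^*(a\otimes1)T_{\eta\otimes r_j}=\langle\xi,a\eta\rangle\otimes r_j.
\end{equation}
Since the ideals of $P\otimes\V$ have the form $J\otimes\V$, property (F) shows that $E\otimes Y$ is full with injective left action. So $S(E)\in\cN_s$ by \ref{toep}.

Let $\pi$ be a unital representation of $S(E)$ on $H\ne0$. Write $\ker\pi\cap(P\otimes\V)=J\otimes\V$. If $J\ne0$, then (\ref{ip}) and (F) give $J=P$, which is impossible. Thus $\pi$ is faithful on $P\otimes\V$.

Let $H_j$ be the closed span of $\pi(T_\zeta)H$ for $\zeta\in E\otimes Y_j$. These subspaces are mutually orthogonal and invariant under $P\otimes\V$. If an ideal $J\otimes\V$ annihilates $H_j$, then (\ref{ip}) gives $\langle\xi,a\eta\rangle=0$ for all $a\in J$ and all $\xi,\eta$, so $J=0$. Hence $P\otimes\V$ acts faithfully on each of the infinitely many $H_j$. By (T1), $\pi$ is faithful.
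\end{proof}

The inequality in the next lemma is a form of the subinvariance condition of Laca and Neshveyev (\cite{LN}).

\begin{lem}\label{Ltrace}
Let $E$ be a correspondence over $P$ and let $\sg\in T(S(E))$.

{\rm (1)} $\sg$ is determined by its restriction to $P$.

{\rm (2)} Let $q\in P$ be a projection, and let $\xi_1,\dots,\xi_m\in qE$ be mutually orthogonal with $\|\xi_k\|^2\le \lambda$. Then $\sum_k\sg(\langle\xi_k,\xi_k\rangle)\le\lambda\sg(q)$.
\end{lem}

\begin{proof}
On $P\otimes\V$ we have $\sg=\sg|_P\otimes\tr$.

(1) Let $t=T_{\xi_1\otimes y_1}\cdots T_{\xi_k\otimes y_k}$, where $k\ge1$ and the $y_i$ lie in the first $m$ tensor factors of $\V$. Choose projections $q_1,\dots,q_n$ in the $(m+1)$-th factor with sum $1$ and with $\tr(q_i)=1/n$. Then $q_it=t\psi^k(q_i)$, so
\[
\sg(t)=\sum_i\sg(q_itq_i)=\sg\Big(t\sum_i\psi^k(q_i)q_i\Big).
\]
The last sum is a projection of trace $1/n$. Hence $|\sg(t)|\le\|t\|n^{-1/2}$ for all $n$. By linearity and continuity, $\sg$ vanishes on all non-empty products of the $T_\zeta$, and on their adjoints. For a spanning element $tat'^*$ as in \ref{toep} we have $\sg(tat'^*)=\sg(t'^*ta)$. The element $t'^*ta$ is such a product, or the adjoint of one, or an element of $P\otimes\V$. This proves (1).

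(2) The elements $t_{k,j}=T_{\xi_k\otimes r_j}$ have mutually orthogonal ranges and satisfy $qt_{k,j}=t_{k,j}$. So $\sum_{k}\sum_{j\le n}t_{k,j}t_{k,j}^*\le\lambda q$. Since $\sg(t_{k,j}^*t_{k,j})=2^{-j}\sg(\langle\xi_k,\xi_k\rangle)$, it remains to apply $\sg$ and let $n\to\infty$.
\end{proof}

\begin{lem}\label{Lexist}
Let $E$ be a correspondence over $P$. Let $M$ be a unital \CA\ with a tracial state $\sg$ and a unital injective endomorphism $\phi$ such that $\sg\circ\phi=\sg$. Suppose that $\pi:P\to M$ is a unital homomorphism and that $\iota:E\to M$ is a linear map with
\[
\iota(\xi)^*\iota(\eta)=\pi(\langle\xi,\eta\rangle),\qquad
\iota(a\xi b)=\phi(\pi(a))\iota(\xi)\pi(b).
\]
Then $\sg\circ\pi$ extends to a tracial state of $S(E)$.
\end{lem}

\begin{proof}
Tensoring with $(\V,\tr,\psi)$ and with the inclusion $Y\subset\V$ gives data $(M',\sg',\phi',\pi',\iota')$ of the same kind for $E\otimes Y$. On the inductive limit $M_\infty=\varinjlim(M',\phi')$, the map $\phi'$ extends to an automorphism and $\sg'$ extends to an invariant tracial state. Let $U\in M_\infty\rtimes\Z$ be the canonical unitary, so that $UxU^*=\phi'(x)$ for $x\in M'$. The assignments $a\mapsto\pi'(a)$ and $T_\zeta\mapsto U^*\iota'(\zeta)$ respect the relations in \ref{toep}. They define a unital homomorphism $S(E)\to M_\infty\rtimes\Z$. Compose it with $\sg'\circ\E$.
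\end{proof}

\section{Embedding into simple \CA s}

\begin{NN}\label{set4}
Up to Theorem \ref{Tface} we fix the following data. The group $G$ is a normal subgroup of $\G$, possibly trivial, and $C\in\cN$ is a $G$-inner $\G$-algebra. The set $F\subset T(C)$ is a non-empty closed $\G$-invariant face, all of whose elements are faithful.

Put $D=D_{\G/G}$, regarded as a $\G$-algebra, and put $C_1=C\otimes D\otimes\U$. Fix one index $\om$ in \ref{DD} and write $f_n=f_{n,\om}$. The $f_n$ and their translates commute with $C$. By (\ref{mark}),
\begin{equation}\label{mark2}
f_n\gm(f_m)=0\quad(n\ne m,\ \gm\in\G),\qquad \|f_n\gm(f_n)\|=2^{-n}\quad(\gm\notin G).
\end{equation}
For positive elements put $d_F(b)=\sup_{\sg\in F}d_\sg(b)$ and $m(e)=\min_{\sg\in F}\sg(e)$. Note that $m(e)>0$ for all non-zero $e\in(C_1)_+$.

Let $\theta$ be as in \ref{simplex}(b). Given $0<\eta<1$, apply \ref{simplex}(c) to a multiple of $2\theta-1$ to find a positive contraction $z\in C$ with $|\sg(z)-\theta(\sg)|<\eta^2$ for all $\sg\in T(C)$. Put $z_\eta=(z-\eta)_+$. Since $d_\sg(z_\eta)\le\sg(z)/\eta$, we have
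\begin{equation}\label{zeta}
d_F(z_\eta)\le\eta,\qquad \sg(z_\eta)\ge\theta(\sg)-2\eta\quad\text{for all }\sg\in T(C).
\end{equation}
\end{NN}

\begin{lem}\label{Lcut}
Let $e,b\in(C_1)_+$ with $\|e\|\le1$ and $d_F(b)<m(e)$. For every $\ep>0$ there are $c\in\overline{eC_1}$ and $b'\in(C_1)_+$ such that
\[
\|b-c^*c-b'\|<\ep\quad\text{and}\quad d_F(b')<\ep.
\]
\end{lem}

\begin{proof}
Put $b_0=(b-\ep/2)_+$ and $b_1=\min\{1,2b/\ep\}$. Then $d_\sg(b_0)\le\sg(b_1)\le d_\sg(b)$ for all $\sg$. The compact set $\{\sg:\sg(b_1)\ge\sg(e)\}$ does not meet $F$, so there is an integer $N\ge1$ with $N\theta>1$ on this set. Therefore
\[
d_\sg(b_0)<\sg(e)+N\theta(\sg)\quad\text{for all }\sg\in T(C).
\]
Choose $\eta>0$ with $4N\eta<\min\{\ep,1\}$, and a projection $q\in\U$ with $2N\eta\le\tr(q)\le3N\eta$. Let $y$ be the direct sum of $q$ and $N$ copies of $z_\eta$. Then $y$ is full. By (\ref{zeta}), $d_F(y)<\ep$ and $d_\sg(y)\ge N\theta(\sg)$ for all $\sg$.

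By \ref{comp}, $b_0\precsim e\oplus y$. So there are $v\in C_1$ and a column $w$ over $C_1$ with $\|b_0-v^*ev-w^*yw\|<\ep/2$. Take $c=e^{1/2}v$ and $b'=w^*yw$.
\end{proof}

\begin{NN}
Put $W=(D\otimes\U)^{\otimes\N}$ and $P=C\otimes W$. We view $C_1$ as the tensor product of $C$ with the first factor of $W$. Let $\phi$ be the endomorphism of $P$ which is the identity on $C$ and the shift on $W$. It is equivariant and preserves every tracial state, and $\phi(W)$ commutes with $C_1$.

Using the GNS representations, regard $P$ as a subalgebra of
\[
M=\prod_{\sg\in F}\pi_\sg(P)''.
\]
Since $F$ is invariant, the action of $\G$ extends to an action on $M$ by normal automorphisms. An element $g\in G$ acts on $M$ as conjugation by $u_g$. A bounded sequence in $M$ converges $*$-strongly if it is Cauchy in the $2$-norm of each $\sg\in F$.
\end{NN}

The elements constructed next need not lie in $P$, but their inner products do.

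\begin{lem}\label{Lvec}
There are $\xi_1,\xi_2,\dots$ in the strong closure of $C_1$ in $M$ with the following properties.

{\rm (1)} For $x\in C$ and $\gm\in\G$, the element $\xi_k^*x\gm(\xi_l)$ belongs to $C_1$, and it is zero if $k\ne l$.

{\rm (2)} $\|\xi_k\|^2\le3$, and $\sg(\xi_k^*\xi_k)\ge\theta(\sg)-2^{-k}$ for all $\sg\in T(C)$.

{\rm (3)} For every $a\in C_+$ of norm one, some $\xi_k^*a\xi_k$ is full in $C_1$.
\end{lem}

\begin{proof}
Let $(a_j)$ be a dense sequence in the set of positive elements of $C$ of norm one. Partition $\N$ into infinite sets $N_1,N_2,\dots$. Fix $k$, and write $N_k=\{n(1)<n(2)<\cdots\}$. Put $\dt=2^{-k}/100$ and $\ep_i=2^{-i}\dt$. Let $\chi$ be a pure state of $C$ with $\chi(a_k)=1$.

There are non-zero positive contractions $e_i'\in C$ such that
\begin{equation}\label{exc}
\|c^*(a_j-\chi(a_j))c\|\le\ep_i\|c\|^2\quad\text{for all }c\in\overline{e_i'C_1}\text{ and }j\le i+k.
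\end{equation}
Indeed, excision of pure states (Proposition 2.2 of \cite{AAP}) gives $e\in C_+$ of norm one with $\|e(a_j-\chi(a_j))e\|<\ep_i/3$ for $j\le i+k$. Put $e_i'=(e-1+\ep_i/3)_+$. Then $\|ec-c\|\le\ep_i\|c\|/3$ for $c\in\overline{e_i'C_1}$. As $\|a_j-\chi(a_j)\|\le1$, (\ref{exc}) follows. Put $e_i=e_i'\otimes f_{n(i)}$.

Choose $\eta>0$ with $2\eta<\min\{\dt,m(e_1)\}$, and a non-zero projection $q\in\U$ with $\tr(q)\le\eta$. Put $b_1=z_\eta+q$. Then $\|b_1\|\le2$ and $d_F(b_1)<m(e_1)$. Applying \ref{Lcut} repeatedly, we get $c_i\in\overline{e_iC_1}$ and $b_{i+1}\in(C_1)_+$ with
\[
\|b_i-c_i^*c_i-b_{i+1}\|<\ep_i,\qquad d_F(b_{i+1})<\min\{\ep_i,m(e_{i+1})\}.
\]
The elements $s_n=\sum_{i\le n}c_i^*c_i+b_{n+1}$ satisfy $\|s_n-b_1\|\le\dt$ and converge in norm to some $s\in C_1$. In particular $\|s_n\|\le3$. So the $b_n$ are bounded, and they tend to zero strongly in $M$. Hence $\sum_ic_i^*c_i=s$ strongly.

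Since $c_i=f_{n(i)}c_i$, the $c_i$ have mutually orthogonal ranges. Therefore the series
\[
\xi_k=\sum_ic_i
\]
has bounded partial sums and converges $*$-strongly, and $\xi_k^*\xi_k=s$. Now (2) follows from (\ref{zeta}) and $\|s-b_1\|\le\dt$.

Let $x\in C$ and $\gm\in\G$. By (\ref{mark2}), $\xi_k^*x\gm(\xi_l)=0$ for $k\ne l$, and
\[
\xi_k^*x\gm(\xi_k)=\sum_ic_i^*xf_{n(i)}\gm(f_{n(i)})\gm(c_i)
\]
in the strong topology. If $\gm\notin G$, the $i$-th term has norm at most $3\|x\|2^{-n(i)}$, so the sum lies in $C_1$. For $\gm=1$ we have
\begin{equation}\label{diag}
\xi_k^*a_j\xi_k=\chi(a_j)s+\sum_ic_i^*(a_j-\chi(a_j))c_i,
\end{equation}
and this series converges in norm by (\ref{exc}). The $a_j$ span a dense subspace of $C$, so $\xi_k^*C\xi_k\subset C_1$. Finally, for $g\in G$ we have $\xi_k^*xg(\xi_k)=(\xi_k^*xu_g\xi_k)u_g^*\in C_1$. This proves (1).

For (3), choose $k$ with $\|a-a_k\|<1/10$, and use the notation attached to this $k$. By (\ref{exc}) and (\ref{diag}), $\|\xi_k^*a_k\xi_k-b_1\|\le4\dt$. So $\|\xi_k^*a\xi_k-b_1\|<1/2$. Since $b_1\ge q$, we obtain $q\xi_k^*a\xi_kq\ge q/2$. The projection $q$ is full in $C_1$, and (3) follows.
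\end{proof}

\begin{thm}\label{Tface}
Let $G$, $C$ and $F$ be as in {\rm \ref{set4}}. There is a simple $\G$-algebra $S\in\cN_s$ containing $C$ such that restriction is a bijection from $T(S)$ onto $F$. Moreover, $S$ is $G$-inner with the same unitaries as $C$.
\end{thm}

\begin{proof}
Let $E\subset M$ be the norm closed span of the elements $\phi(a)\gm(\xi_k)b$, where $a,b\in P$, $\gm\in\G$ and $k\ge1$. Each $\gm(\xi_k)$ commutes with $\phi(W)$. So for $x\in C$ and $w\in W$,
\[
\gm(\xi_k)^*\phi(xw)\gm'(\xi_l)=\gm\big(\xi_k^*\,\gm^{-1}(x)\,(\gm^{-1}\gm')(\xi_l)\big)\phi(w),
\]
which lies in $P$ by \ref{Lvec}(1). Thus $E$ is a $\G$-correspondence over $P$, with $\langle\xi,\eta\rangle=\xi^*\eta$ and with left action given by $\phi$. Every non-zero ideal of $P$ meets $C$ non-trivially, so $E$ has property (F) by \ref{Lvec}(3). By \ref{Lsimple}, $S=S(E)$ is a simple $\G$-algebra in $\cN_s$. An element $g\in G$ acts on both $P$ and $E$ by conjugation with $u_g=\phi(u_g)$, and hence it acts on $S$ in the same way.

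Let $\sg\in F$. Then $\phi$ extends to a trace preserving endomorphism of $\pi_\sg(P)''$. Apply \ref{Lexist} to the restrictions of the coordinate map $M\to\pi_\sg(P)''$ to $P$ and to $E$. It shows that $\sg$ extends to a tracial state of $S$.

Conversely, let $\sg\in T(S)$. By \ref{Ltrace}(2) with $q=1$, and by \ref{Lvec},
\[
\sum_{k=1}^m\big(\theta(\sg|_C)-2^{-k}\big)\le\sum_{k=1}^m\sg(\xi_k^*\xi_k)\le3\quad\text{for all }m.
\]
Hence $\theta(\sg|_C)=0$, that is, $\sg|_C\in F$. As $\sg|_P=\sg|_C\otimes\tr$, restriction is injective by \ref{Ltrace}(1).
\end{proof}

\begin{cor}\label{Csimple}
Let $C\in\cN$ be a $\G$-algebra, and let $K$ be a non-empty compact convex $\G$-invariant set of faithful tracial states of $C$. There is a simple $\G$-algebra $A\in\cN_s$ containing $C$ such that restriction maps $T(A)$ onto $K$. If $K$ is a single point, then so is $T(A)$.
\end{cor}

\begin{proof}
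Let $C'=(C\otimes M_2)^{\otimes\Z}\rtimes_\alpha\Z$, where $\alpha$ is the shift. Then $C'\in\cN$. Let $\G$ act on all copies of $C$ simultaneously and fix the canonical unitary $U$. Embed $C$ in the factor with index $0$. For $\sg\in K$, put $\sg'=(\sg\otimes\tr)^{\otimes\Z}\circ\E$. This is a faithful tracial state extending $\sg$, and $\sg\mapsto\sg'$ is continuous and equivariant.

We check that $\sg'$ is extreme. Let $\sum_nx_nU^n$ be the Fourier series of a central element of $\pi_{\sg'}(C')''$. Each $x_n$ is fixed by $\alpha$, and so is a scalar, because the shift is mixing. Commutation with $y\in(C\otimes M_2)^{\otimes\Z}$ gives $x_n(y-\alpha^n(y))=0$. Hence $x_n=0$ for $n\ne0$, and $\pi_{\sg'}(C')''$ is a factor.

By \ref{simplex}(a), the closed convex hull $F$ of $\{\sg':\sg\in K\}$ is an invariant face of $T(C')$. Its elements are integrals of the $\sg'$, so they are faithful. Apply \ref{Tface} to $C'$ and $F$, with $G=\{1\}$.
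\end{proof}

\section{AF-embedding of simple \CA s}

\begin{NN}\label{set5}
In this section $A\in\cN_s$ is a simple $\G$-algebra which contains $D_\G$ and has a tracial state. Put $A_1=A\otimes\U$ and $p_n=r_1+\dots+r_n$, and define
\[
I=\overline{\textstyle\bigcup_np_nA_1p_n},\qquad \jmath:A\to I,\quad\jmath(a)=a\otimes r_1.
\]
Then $I$ is a simple invariant hereditary subalgebra of $A_1$, it belongs to $\cN_s$, and $(p_n)$ is an approximate unit for it. The action of $\G$ extends to the multiplier algebra $M(I)$.

Let $L$ be a unital \CA\ with $I\subset L\subset M(I)$, and let $\sg\in T(L)$. On each $A\otimes p_n\U p_n$ we have $\sg=\sg_0\otimes\tr$, where $\sg_0=2\sg\circ\jmath$. Hence $2\sg(r_1)=\lim_n\sg(p_n)\le1$. Therefore
\[
F_L=\{\sg\in T(L):\sg(r_1)=1/2\}
\]
is a closed face. Its elements are exactly the maps
\[
b\mapsto\lim_n(\sg_0\otimes\tr)(p_nbp_n),\qquad\sg_0\in T(A).
\]
In particular they extend to tracial states of $M(I)$, and $\sg\mapsto2\sg\circ\jmath$ is a bijection from $F_L$ onto $T(A)$. They are faithful, since $I$ is simple and essential in $L$.
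\end{NN}

The first lemma is an Eilenberg swindle. Higher and higher powers of a unitary make up for the shrinking of the projections $r_j$.

\begin{lem}\label{Lswindle}
{\rm (1)} The map $K_1(A)\to K_1(M(I))$ induced by $\jmath$ is zero.

{\rm (2)} For every self-adjoint $x\in A$ there is $y_x\in K_0(M(I))$ such that $\sg(y_x)=\sg(\jmath(x))$ for all $\sg\in T(M(I))$.
\end{lem}

\begin{proof}
Let $u\in A$ be a unitary. Define unitaries in $M(I)$ by
\[
w=\sum_{j\ge1}u^{(-2)^{j-1}}\otimes r_j,\qquad w'=r_1+\sum_{j\ge2}u^{(-2)^{j-1}}\otimes r_j.
\]
The projection $r_j+r_{j+1}$ is the unit of a copy of $M_3$ in $\U$ with $e_{11}+e_{22}=r_j$ and $e_{33}=r_{j+1}$. In $A\otimes M_3$ the sum of the terms with indices $j$ and $j+1$ has the form $\mathrm{diag}(v,v,v^{-2})$. This is a commutator:
\[
\mathrm{diag}(v,v,v^{-2})=V\Pi V^*\Pi^*,\qquad V=\mathrm{diag}(v,v^2,1),
\]
where $\Pi$ is the permutation matrix with $\Pi\,\mathrm{diag}(a,b,c)\Pi^*=\mathrm{diag}(c,a,b)$. Moreover $\Pi=e^{iH_0}$ for a self-adjoint scalar matrix $H_0$.

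Group the terms of $w$ as $(1,2),(3,4),\dots$ and those of $w'$ as $(2,3),(4,5),\dots$. Taking block diagonal sums, we find unitaries $V_1,V_2$ and self-adjoint elements $H_1,H_2$ in $M(I)$ such that the paths $w_l(t)=V_le^{itH_l}V_l^*e^{-itH_l}$ satisfy $w_1(1)=w$ and $w_2(1)=w'$. So $z(t)=w_1(t)w_2(t)^*$ is a path of unitaries from $1$ to $\jmath(u)+1-r_1$. The same argument applies to unitaries in $M_n(A)$. This proves (1).

For (2), take $u=e^{2\pi ix}$. Then $l(t)=e^{2\pi it\jmath(x)}z(t)^*$ is a loop of unitaries in $M(I)$. By Bott periodicity it defines a class $y_x\in K_0(M(I))$, and
\[
\sg(y_x)=\frac1{2\pi i}\int_0^1\sg(l'(t)l(t)^*)\,dt
\]
for every tracial state $\sg$ (see \cite{HS}). This integral is additive for products of paths. It vanishes for $w_1$ and $w_2$, since $\sg(V_lH_lV_l^*)=\sg(H_l)$. Hence $\sg(y_x)=\sg(\jmath(x))$.
\end{proof}

The algebra $M(I)$ is not nuclear. We now find an invariant nuclear subalgebra in which the same conclusions hold.

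\begin{lem}\label{Lcell}
There is a $\G$-algebra $L\in\cN_s$ with $I\subset L\subset M(I)$ such that

{\rm (1)} the map $K_1(A)\to K_1(L)$ induced by $\jmath$ is zero, and

{\rm (2)} $y_x$ is in the image of $K_0(L)$ for a dense set of self-adjoint $x\in A$.

\noindent
If $\G$ is countable and $A$ is $G$-inner for an amenable normal subgroup $G$, then $L$ can be chosen to contain the unitaries $u_g\otimes1$.
\end{lem}

\begin{proof}
Put $Q=M(I)/I$, and let $f_\om\in Q$ be the image of the projection $\sum_nf_{n,\om}\in M(I)$. By (\ref{mark}), the $f_\om$ with $\om\in\Omega$ are mutually orthogonal, and $\gm(f_\om)=f_{\gm\om}$.

Fix $\om$. Choose $n_1<n_2<\cdots$ with $2\sum_{i\ge n_j}2^{-i}\le\tr(f_{j,\om})$. In $D_\G\otimes\U$, the projection $f_{j,\om}$ has two orthogonal subprojections equivalent to $\sum_{n_j\le i<n_{j+1}}r_i$. Summing the implementing partial isometries over $j$ in the strict topology, we obtain two isometries in $Q$ with orthogonal ranges under $f_\om$. In a unital \CA\ containing two isometries with orthogonal ranges, every $K_0$-class is the class of a projection in the algebra (Theorem 1.4 of \cite{Cu}). Conjugating by one of our isometries, we see that every element of $K_0(Q)$ is the class of a subprojection of $f_\om$.

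Let $\partial:K_0(Q)\to K_1(I)$ be the exponential map. By \ref{Lswindle}(1), its range contains $\jmath_*(K_1(A))$, a group of cardinality at most $\kappa$. Choose a family $(k_s)_{s\in\kappa}$ in $K_0(Q)$, with $k_0=0$, which contains
\begin{itemize}
\item a preimage under $\partial$ of each element of $\jmath_*(K_1(A))$, and
\item the image of $y_x$ for each $x$ in a dense set of self-adjoint elements.
\end{itemize}
Choose projections $q_{(1,s)}\le f_{(1,s)}$ of class $k_s$, with $q_{(1,0)}=0$, and put $q_{(\gm,s)}=\gm(q_{(1,s)})$. Then $q_\om\le f_\om$. So the $q_\om$ are mutually orthogonal, and they are permuted by $\G$.

Let $L$ be the preimage in $M(I)$ of the commutative \CA\ generated by $1$ and the $q_\om$. It is a $\G$-algebra, and it lies in $\cN_s$ by \ref{sep}. Compare the six-term sequences of $I\subset L$ and $I\subset M(I)$. Each element of $\jmath_*(K_1(A))$ is the exponential of a class in $K_0(L/I)$, so it vanishes in $K_1(L)$. This is (1). If $k_s$ is the image of $y_x$, then $\partial k_s=0$, so $[q_{(1,s)}]$ lifts to some $y\in K_0(L)$. The difference of $y_x$ and the image of $y$ in $K_0(M(I))$ comes from $K_0(I)$. This gives (2).

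For the last assertion, note that $u_g\otimes1\in M(I)$. Let $\dot u_g$ be its image in $Q$, so that $\dot u_gq_\om\dot u_g^*=q_{g\om}$. Replace $L$ by the preimage of the invariant separable algebra $Z$ generated by the $\dot u_g$ and the $q_\om$. Properties (1) and (2) persist, and we only need to see that $Z\in\cN$.

The elements $\dot u_gq_\om$ span a dense subspace of an ideal $Z_0$ of $Z$. As $G$ acts freely on $\Omega$, this ideal is a direct sum of algebras of compact operators. The algebra $Z/Z_0$ is a quotient of $C^*(G)$. On the other hand, the elements $\dot u_gf_{(1,0)}\dot u_{g'}^*$ are matrix units for a copy of $\mathcal K(\ell^2(G))$ in $Q$, on which $Z$ acts by multipliers. In this action the $q_\om$ act as zero and the $\dot u_g$ act by the regular representation. Since $G$ is amenable, it follows that $Z/Z_0\cong C^*(G)$. This algebra is in $\cN$ by \ref{MN}, and hence so is $Z$.
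\end{proof}

\begin{lem}\label{Lstep}
There is a simple $\G$-algebra $A'\in\cN_s$ containing $A$ such that

{\rm (1)} restriction maps $T(A')$ onto $T(A)$, and $T(A')$ is a point if $T(A)$ is;

{\rm (2)} the map $K_1(A)\to K_1(A')$ is zero;

{\rm (3)} for a dense set of self-adjoint $x\in A$, the function $\sg\mapsto\sg(x)$ on $T(A')$ lies in $\rho_{A'}(K_0(A'))$.

\noindent
If $\G$ is countable and $A$ is $G$-inner for an amenable normal subgroup $G$, then we can arrange that $A'$ is $G$-inner with the same unitaries and that $T(A')\to T(A)$ is bijective.
\end{lem}

\begin{proof}
Let $L$ be as in \ref{Lcell}. We first find a simple $\G$-algebra $S\in\cN_s$ containing $L$ such that restriction maps $T(S)$ onto $F_L$, and such that $T(S)$ is a point if $T(A)$ is.

In the countable $G$-inner case, take $L$ to contain the $u_g\otimes1$. Then $L\in\cN$ is $G$-inner, and \ref{Tface} applies to $L$ and $F_L$. It gives a $G$-inner $S$ for which $T(S)\to F_L$ is bijective.

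In general $L$ need not be separable, and we use a different correspondence. The right ideal $X=\overline{\bigcup_np_nA_1}$ is a Hilbert $A_1$-module whose algebra of compact operators is $I$. So $M(I)$ acts on $X$. Put
\[
P=L\otimes A_1\otimes A_1\otimes\cdots,\qquad E=L\otimes X\otimes A_1\otimes\cdots\subset P.
\]
Let $b\otimes a_1\otimes a_2\otimes\cdots\in P$ act on $E$ from the left as $1\otimes b\otimes a_1\otimes\cdots$. This makes $E$ a $\G$-correspondence over $P\in\cN_s$. Put
\[
q=r_1\otimes1\otimes1\otimes\cdots\in P,\qquad \xi=1\otimes r_1\otimes1\otimes\cdots\in E.
\]
Then $\xi\in qE$, and $\langle\xi,\xi\rangle=1\otimes r_1\otimes1\otimes\cdots$ is full in $P$. A non-zero ideal of the minimal tensor product $L\otimes A_1^{\otimes\N}$ contains a non-zero elementary tensor. It therefore contains $q$, because $A_1^{\otimes\N}$ is simple and $I$ is simple and essential in $L$. Thus $E$ has property (F), and $S=S(E)$ is a simple $\G$-algebra in $\cN_s$ by \ref{Lsimple}.

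Let $\sg\in T(S)$. By \ref{Ltrace}(2), $\sg(q)\ge\sg(\langle\xi,\xi\rangle)=1/2$. So $\sg|_L\in F_L$. If $T(A)$ is a point, then $F_L$ and $T(A_1^{\otimes\N})$ are points, and $\sg|_P$ is their tensor product. In that case $T(S)$ has at most one element, by \ref{Ltrace}(1).

Conversely, let $\sg_0\in T(A)$. Let $\pi_1$ be the GNS representation of $A_1$ for $\sg_0\otimes\tr$, and put $N=\pi_1(A_1)''$. Since $\pi_1(p_n)\to1$ strongly, $\pi_1|_I$ extends to a unital homomorphism $\pi_0:M(I)\to N$. Let $M$ be the $C^*$-tensor product $N\otimes N\otimes\cdots$, with the product trace and the shift endomorphism. Then \ref{Lexist} applies to $\pi=\pi_0\otimes\pi_1\otimes\pi_1\otimes\cdots$ and $\iota=\pi|_E$. It shows that the element of $F_L$ corresponding to $\sg_0$ extends to $S$. This completes the construction of $S$.

In either case $r_1\in L$ is an invariant full projection of $S$. Put $A'=r_1Sr_1$ and embed $A$ in $A'$ by $\jmath$. Then $A'$ is simple and belongs to $\cN_s$. Its tracial states are the functionals $2\sg|_{A'}$ with $\sg\in T(S)$, and $K_*(A')\to K_*(S)$ is an isomorphism. So (1) follows from \ref{set5}, and (2) follows from \ref{Lcell}(1).

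For $x$ as in \ref{Lcell}(2), take a preimage of $y_x$ in $K_0(L)$ and let $y'$ be the corresponding element of $K_0(A')$. Since $\sg|_L$ extends to a tracial state of $M(I)$, \ref{Lswindle}(2) shows that $2\sg|_{A'}$ takes the value $2\sg(\jmath(x))$ on $y'$. This is (3). In the $G$-inner case, the unitaries $\jmath(u_g)$ implement the action of $G$ on $A'$.
\end{proof}

\begin{thm}\label{TAF}
Let $A$ be as in {\rm \ref{set5}}. There is a simple locally AF $\G$-algebra $B$ containing $A$ such that restriction maps $T(B)$ onto $T(A)$, and such that $T(B)$ is a point if $T(A)$ is.

If $\G$ is countable and $A$ is $G$-inner for an amenable normal subgroup $G$, then we can arrange that $B$ is $G$-inner with the same unitaries and that $T(B)\to T(A)$ is bijective.
\end{thm}

\begin{proof}
Iterate \ref{Lstep}, and let $B_0$ be the inductive limit of $A\subset A'\subset (A')'\subset\cdots$. Then $B_0$ is a simple $\G$-algebra in $\cN_s$, $K_1(B_0)=0$, and $\rho_{B_0}$ has dense range. Put $B=B_0\otimes\U$. The assertions on tracial states and on the action of $G$ follow from \ref{Lstep}.

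By \ref{sep} and \ref{class}, it remains to show that $B_0$ has the properties ``$K_1=0$'' and ``$\rho$ has dense range'' separably. Both pass to closures of increasing unions of unital subalgebras. Let $C_0\subset B_0$ be a unital separable subalgebra. The group $K_1(C_0)$ is countable, so it vanishes in a larger separable subalgebra.

Next let $x\in C_0$ be self-adjoint and let $\ep>0$. There are projections $p,q$ in matrix algebras over $B_0$ with
\begin{equation}\label{dense}
|\sg(x)-\sg([p]-[q])|<\ep
\end{equation}
for all $\sg\in T(B_0)$. Then (\ref{dense}) holds for all tracial states of some separable subalgebra containing $C_0$ and the entries of $p$ and $q$. Otherwise we could choose a tracial state violating (\ref{dense}) on each such subalgebra and extend it to a state of $B_0$. A cluster point of this net would be a tracial state of $B_0$ violating (\ref{dense}).

Do this for countably many $x$ dense in the self-adjoint part of $C_0$ and for all rational $\ep>0$. Let $C_1$ be a separable subalgebra containing all the subalgebras obtained so far. Repeat the process with $C_1$, and so on. The closure of $\bigcup_nC_n$ has both properties.
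\end{proof}

\section{AF-embedding of the crossed products}

To make the crossed product simple we tensor with a Bernoulli-type action, as in \cite{ORS}. We choose this action so that it also secures the UCT when $G$ has torsion.

\begin{df}
Let $R=\bigotimes_{(x,k)}B(\ell^2(x))$, where $x$ runs over the non-empty finite subsets of $\G$ and $k$ runs over $\N$. An element $\gm\in\G$ carries the factor with index $(x,k)$ onto the factor with index $(\gm x,k)$, by left translation. Thus $R$ is a matricial $\G$-algebra.
\end{df}

\begin{lem}\label{Lcross}
Let $A\in\cN_s$ be a simple $\G$-algebra and let $G$ be an amenable normal subgroup of $\G$. Then $(A\otimes R)\rtimes G$ is simple and belongs to $\cN_s$. Its tracial states are the $(\sg\otimes\tr)\circ\E$, where $\sg\in T(A)$ is $G$-invariant.
\end{lem}

\begin{proof}
Let $1\ne g\in G$ and $x=\{1,g\}$. Let $z_k$ be the element $\mathrm{diag}(1,-1)$ of the factor with index $(x,k)$, and put $y_k=z_kg(z_k)$. If $gx=x$, then $y_k=-1$. Otherwise the $y_k$ are orthonormal with respect to $\tr$. In both cases $\|g(z_k)-z_k\|=2$.

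Let $t$ be a tracial state of the crossed product, and let $b\in A\otimes R$ involve only finitely many factors of $R$. For large $k$,
\[
t(bu_g)=t(z_kbu_gz_k)=t(by_ku_g).
\]
The right side equals $-t(bu_g)$ in the first case and tends to zero in the second. So $t(bu_g)=0$. This gives the description of the tracial states.

By \ref{sep}, each separable subset of the crossed product lies in a subalgebra $(A_0\otimes R_\Sigma)\rtimes H$ of the following kind. The subgroup $H\subset G$ is countable, and $A_0\subset A$ is a unital simple $H$-invariant subalgebra in $\cN$. The set $\Sigma\subset\G$ is countable, $H$-invariant and contains $H$, and $R_\Sigma$ is the tensor product of the factors with $x\subset\Sigma$. The central sequences $(z_k)$ show that $H$ acts on $A_0\otimes R_\Sigma$ by outer automorphisms. So this subalgebra is simple, by Theorem 3.1 of \cite{Ki}.

Let $H_0\subset H$ be a finite subgroup. The factors with indices $(H_0,k)$ are $H_0$-invariant, so we can write $A_0\otimes R_\Sigma=A_2\otimes B(\ell^2(H_0))^{\otimes\N}$ equivariantly, with $A_2\in\cN$. Using the diagonal of the $(k+1)$-th factor, this is the closure of the increasing union of the invariant subalgebras $A_2\otimes B(\ell^2(H_0))^{\otimes k}\otimes C(H_0)$. Since $H_0$ acts on $C(H_0)$ by translation,
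\[
\big(A_2\otimes B(\ell^2(H_0))^{\otimes k}\otimes C(H_0)\big)\rtimes H_0\cong A_2\otimes B(\ell^2(H_0))^{\otimes(k+1)}\in\cN.
\]
Hence $(A_0\otimes R_\Sigma)\rtimes H_0\in\cN$. By \ref{MN}, $(A_0\otimes R_\Sigma)\rtimes H\in\cN$.
\end{proof}

\begin{thm}\label{MT}
Let $C$ be a unital separable nuclear \CA\ satisfying the UCT, for instance a unital AH-algebra. Let $\G$ be a discrete group acting on $C$, and let $G$ be an amenable normal subgroup of $\G$.

{\rm (1)} There are a unital simple locally AF algebra $B$, an action of $\G$ on $B$ and a unital $\G$-equivariant monomorphism $h:C\rtimes G\to B$ if and only if there is $\tau\in T(C)$ with
\begin{equation}\label{uf}
\inf_{\gm\in\G}\tau(\gm(c))>0\quad\text{for every non-zero }c\in C_+.
\end{equation}

{\rm (2)} There is such an embedding into an algebra $B$ with a unique tracial state $\tau_B$ if and only if $C$ has a faithful $\G$-invariant tracial state $\tau$. For any such $\tau$ one can arrange that $\tau_B\circ h=\tau\circ\E$.

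{\rm (3)} In both cases $B$ can be chosen of density at most $\max\{|\G|,\aleph_0\}$. If $\G$ is countable, then $B$ can be chosen to be a separable AF-algebra with $g(b)=h(u_g)bh(u_g)^*$ for all $g\in G$ and $b\in B$.
\end{thm}

\begin{proof}
Suppose that $B$ and $h$ exist. The unital separable AF-subalgebras of $B$ have tracial states, so a cluster point argument gives $T(B)\ne\emptyset$. The set $T(B)$ is compact and invariant, and its elements are faithful because $B$ is simple. For $t\in T(B)$ and non-zero $c\in C_+$ we get
\[
\inf_{\gm}t(h(\gm(c)))\ge\min_{t'\in T(B)}t'(h(c))>0.
\]
If $T(B)=\{t\}$, then $t$ is invariant. This proves necessity in (1) and (2).

Now let $\tau$ satisfy (\ref{uf}). The closed convex hull of its orbit consists of faithful tracial states. Let $K$ be the set of $G$-fixed points in this hull. It is non-empty because $G$ is amenable, and $\G$-invariant because $G$ is normal. If $\tau$ is $\G$-invariant, then $K=\{\tau\}$.

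Let $A_0\supset C$ be the simple $\G$-algebra given by \ref{Csimple} for $K$. The extensions to $A_0$ of an element of $K$ form a non-empty compact convex $G$-invariant set of tracial states. So $A_0$ has a $G$-invariant tracial state. Put
\[
A=(A_0\otimes D_\G\otimes R)\rtimes G.
\]
This is a $G$-inner $\G$-algebra. It contains $D_\G$ and, since $G$ is amenable, it contains $C\rtimes G$. By \ref{Lcross}, it is simple, belongs to $\cN_s$ and has a tracial state. If $K=\{\tau\}$, this tracial state is unique and restricts to $\tau\circ\E$ on $C\rtimes G$. Theorem \ref{TAF} now gives $B$ with all the stated properties.
\end{proof}

\begin{cor}\label{Cam}
Let $C$ be as in {\rm \ref{MT}} and let a discrete group $\G$ of any cardinality act on $C$. Then $C\rtimes_r\G$ embeds unitally into a simple locally AF algebra if and only if $\G$ is amenable and $C$ has a faithful invariant tracial state.
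\end{cor}

\begin{proof}
Sufficiency is \ref{MT} with $G=\G$. Conversely, a tracial state of the target restricts to a faithful invariant tracial state of $C$. For each countable subgroup $H$, the algebra $C_r^*(H)$ lies in an AF-algebra and so is quasidiagonal. By Rosenberg's theorem (see Section 7.1 of \cite{BO}), $H$ is amenable. Hence so is $\G$.
\end{proof}

\begin{cor}\label{Ctw}
Let $C$, $\G$ and $G$ be as in {\rm \ref{MT}}, with $\G$ countable, and suppose that some $\tau\in T(C)$ satisfies {\rm (\ref{uf})}. Then $C\rtimes_r\G$ embeds into a reduced twisted crossed product of a unital simple AF-algebra by $\G/G$.
\end{cor}

\begin{proof}
Choose a section $s:\G/G\to\G$ with $s(1)=1$. On any $G$-inner $\G$-algebra, the automorphisms $s(a)$ and the unitaries $u_{s(a)s(b)s(ab)^{-1}}$, for $a,b\in\G/G$, form a twisted action of $\G/G$. For $C\rtimes G$ the reduced twisted crossed product is $C\rtimes_r\G$ (Theorem 2.1 of \cite{Be}). The monomorphism $h$ of \ref{MT}(3) intertwines the twisted actions, so it induces a monomorphism of the reduced twisted crossed products.
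\end{proof}

\begin{cor}
Let $C\in\cN$ be unital and simple with $T(C)\ne\emptyset$. Every action of a countable group on $C$ extends to an action on a unital simple AF-algebra $B\supset C$ such that restriction $T(B)\to T(C)$ is bijective. Moreover, the action of the whole group $\mathrm{Aut}(C)$ extends to a unital simple locally AF algebra containing $C$.
\end{cor}

\begin{proof}
Apply \ref{TAF} to $C\otimes D_\G$, with $G=\{1\}$.
\end{proof}

For example, every irrational rotation algebra embeds $SL_2(\Z)$-equivariantly into a unital simple AF-algebra with a unique tracial state. In the commutative case, \ref{MT} reads as follows.

\begin{cor}
Let a countable group $\G$ act on a compact metric space $X$, and let $G$ be an amenable normal subgroup. Then $C(X)\rtimes G$ embeds unitally and $\G$-equivariantly into a simple AF-algebra if and only if there is a Borel probability measure $\mu$ on $X$ with $\inf_{\gm\in\G}\mu(\gm U)>0$ for every non-empty open set $U$.
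\end{cor}

\begin{rem}
Theorem \ref{MT} fails for continuous actions, already for the circle acting on $C(\T)$ by rotations. Suppose that $\beta$ is a point-norm continuous action of $\T$ on a unital \CA\ $B$ with $K_1(B)=0$, and that $u\in B$ is a unitary with $\beta_\lambda(u)=\lambda u$. Choose a path of unitaries $u_s$ from $u\oplus1_n$ to $1_{n+1}$. The loops $\lambda\mapsto\beta_\lambda(u_s)u_s^*$ deform $\lambda\mapsto\lambda\oplus1_n$ to the constant loop. So $[1]=0$ in $K_0(B)$, and $B$ is not locally AF.

We leave two questions open. The first is whether, for $|\G|>\aleph_1$, the algebra $B$ can be taken to be a direct limit of finite dimensional algebras. The second is whether \ref{MT}(2) holds for countable $\G$ when $C$ is only assumed to be separable, exact and to satisfy the UCT, with $\tau$ amenable.
\end{rem}

\end{document}
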